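\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{AEE}{Assumption EE}
\newtheorem*{AWD}{Assumption WD}
\newtheorem*{AFE}{Assumption FE}
\newtheorem*{ARB}{Assumption RB}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Randomised Jackknife Inference for\\ Heterogeneous Fixed Effects Models}
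\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The jackknife $t$-statistic of \citet{H26} presumes that the biases and covariances of subsample estimators follow a known pattern. For smooth estimating equations we remove this condition by assigning blocks of observations to subsamples at random. The resulting statistics have asymptotically exact $t$ and Hotelling laws in weakly dependent panels of any dimension, with no stationarity or homogeneity. With $m$ estimations they have $m-2$ degrees of freedom, however many sets of effects the model contains, and this is optimal. Higher-order versions cover every polynomial growth rate of the panel. Every deterministic design has asymptotic size one over the same class of models.

\medskip
\noindent\textbf{Keywords:} Incidental parameters, Split-panel jackknife, Nonstationarity.\\
\textbf{JEL classification:} C12, C18, C23.
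\end{abstract}

\section{Introduction}

The bias of a fixed effects estimator is often as large as its standard error, and sometimes much larger. \citet{H26} shows that a few re-estimations on subsamples can deal with both at once. One linear combination of the estimates removes the bias, $q$ others measure the noise, and the ratio is asymptotically $t_q$. His theorems rest on his Assumption JK, under which the $m$ estimators jointly satisfy
\begin{equation}\label{JK}
r_{NT}(\hat{\boldsymbol\varphi}-\varphi\boldsymbol\iota_m)=\boldsymbol z_{NT}+\boldsymbol A\boldsymbol\mu_{NT}+o_p(1),\qquad \boldsymbol z_{NT}\xrightarrow{d}\mathcal N(\boldsymbol 0,\sigma^2\boldsymbol C),
\end{equation}
for a \emph{known} $m\times R$ matrix $\boldsymbol A$ of rank $R$ and a \emph{known} matrix $\boldsymbol C$. This is a homogeneity condition, since it asks each part of the panel to resemble the whole. A shift in the mean of one regressor can violate it (Example \ref{ex1}).

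This paper shows that \eqref{JK} can be obtained from the design and need not be assumed. To illustrate, consider a panel with $N/T\to\gamma^2\in(0,\infty)$. Cut the time series of each individual into runs of about $\sqrt T$ periods, and toss a fair coin for every run of every individual. Let $\hat\varphi^{(0)}$, $\hat\varphi^{(1)}$ and $\hat\varphi^{(2)}$ be the estimates from all the data, from the heads, and from the tails. We prove that
\begin{equation}\label{intro}
\frac{4\hat\varphi^{(0)}-\hat\varphi^{(1)}-\hat\varphi^{(2)}-2\varphi}{|\hat\varphi^{(1)}-\hat\varphi^{(2)}|}\xrightarrow{d}t_1 .
\end{equation}
This is the formula that \citet{H26} gives for one-way effects. Here it also holds for two-way effects, and the distribution of the data may change from one observation to the next. The reason is that every fixed effect loses half of its observations while the population averages are preserved, so all the leading biases double together. Each further random half-sample adds one degree of freedom.

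Our results are as follows, where $n$ is the sample size and $M$ is the smallest number of observations per fixed effect.
\begin{enumerate}
\item[(i)] The $t_q$ and Hotelling limits hold without Assumption JK, under conditions that involve only the full-sample model and the block length. The bias may diverge, $q$ may grow with $n$, and the correction does not increase the asymptotic variance (Theorems \ref{main} and \ref{multi}).
\item[(ii)] With $m$ estimations we obtain $q=m-2$. No unbiased test based on $m$ estimates satisfying \eqref{JK} has higher local power (Theorem \ref{opt}).
\item[(iii)] Randomisation is necessary. Every deterministic design has asymptotic size one (Theorem \ref{nec}).
\item[(iv)] The correction of order $\ell$ is valid for $n=o(M^{2\ell+2})$ with independent data, and this range is sharp. With serial dependence the same range is reached up to logarithms (Section \ref{HO}).
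\end{enumerate}
Our conditions and Assumption JK are not nested. The latter can also be imposed on nonsmooth estimators and average effects, which we do not treat. Unlike \citet{H26}, we also need a block length when the data are dependent.

\subsection{Related literature}

The panel jackknife is due to \citet{HN04}. \citet{DJ15} introduce the split-panel version, and its higher-order extensions, for stationary dynamic panels. \citet{FW16} extend it to two-way effects under an unconditional homogeneity condition (their Assumption 4.3) that excludes trends and breaks. \citet{KSS20} give examples in which panel jackknives fail under nonstationarity.

Three earlier designs are close to ours. \citet{Hu26} deletes one observation per fixed effect from a dyadic array, so that both biases scale together, at the cost of a growing number of re-estimations. The cross-over jackknife used by \citet{CKS21} takes opposite quadrants of the panel and thereby halves the data for both sets of effects. \citet{CGWW26} split individuals at random in a two-way quantile regression. They allow individuals to differ, but require independent and identically distributed observations over time, and they estimate the variance separately. We borrow both ideas, equal thinning of all effects and random allocation. We are not aware of an earlier jackknife that is proved valid under serial dependence and unrestricted heterogeneity in every dimension.

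Analytic corrections can accommodate heterogeneity, but they are specific to the model. \citet{CS25} derive them for three-dimensional panels, and note that the statistic of \citet{H26} needs the bias structure as an input. Our design does not. \citet{BJW24} and \citet{BJNW26} reduce bias to higher order by constructing orthogonal moments. We leave the estimator unchanged and use a stochastic expansion, indexed in the usual way by rooted trees, only in the proof.

Variance estimation from half-samples goes back to \citet{Mc69} and \citet{Ha69}. For asymptotically unbiased estimators, \citet{L22} obtains $t$ limits from a few resamples, and \citet{HL24} prove optimality results of which Theorem \ref{opt} is a variant. \citet{IM10} obtain conservative $t$-tests from independent, asymptotically unbiased group estimators with unequal variances. Our extrapolation weights are those of the generalised jackknife \citep{SGO71}.

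\section{Randomised Jackknife Inference}

Observations are indexed by $a\in\I$, with $|\I|=n\to\infty$. Fixed effects are treated as nonrandom. Everything except the common parameter $\varphi\in\R^p$ may change with $n$, but dimensions and the constants $c,C,d,\epsilon$ do not.

Observation $a$ involves a parameter $\theta_a\in\R^P$ whose first $p$ coordinates are the common parameter. The array $\theta=(\theta_a)$ ranges over $\theta^0+\V$. Here $\theta^0$ is the true value, and $\V$ is a nonrandom linear space of arrays whose first $p$ coordinates do not vary with $a$. For instance, two-way effects correspond to $\theta_{it}=(\varphi,\lambda_i+\gamma_t)$. Given random functions $\psi_a:\R^P\to\R^P$, the estimator on a subsample $S$ solves
\begin{equation}\label{ee}
\sum_{a\in S}f_a^\top\psi_a(\hat\theta_a)=0\qquad\text{for all }f\in\V .
\end{equation}
For an M-estimator, $\psi_a$ is the gradient of the loss $Q_a$. For arrays we write $\langle u,f\rangle=\sum_au_a^\top f_a$, $\|u\|_2=\langle u,u\rangle^{1/2}$ and $\|u\|_\infty=\max_a\|u_a\|$. When the argument of $\psi_a$ is omitted, it is $\theta^0_a$.

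\begin{AEE}
$\E\psi_a=0$ for each $a$. The function $\psi_a$ is infinitely differentiable on the ball of radius $c$ about $\theta^0_a$, and the supremum of $\|\nabla^j\psi_a\|$ over this ball has $r$-th moment at most $C_{j,r}$, for all $j\ge0$ and $r\ge1$.
\end{AEE}

\begin{AWD}
There is a metric $\rho$ on $\I$, possibly taking the value $\infty$, whose balls of radius $r\ge1$ contain at most $Cr^d$ points, with the following property. Let $Y_i$, $i\le j$, be an entry of $\psi_{a_i}$ or of one of its first $j$ derivatives at $\theta^0_{a_i}$. If the indices are split into two groups at distance at least $r$, then the products of the $Y_i$ over the two groups have covariance at most $C_je^{-cr}$ in absolute value.
\end{AWD}

\begin{remark}
This is weak dependence in the style of \citet{DL99}. Independent data have $d=0$ and $\rho=\infty$ between distinct points. For independent individuals whose series are uniformly strongly mixing at an exponential rate, take $d=1$, with $\rho=|t-t'|$ within an individual and $\rho=\infty$ across individuals. The bound then follows by repeated use of the covariance inequality for mixing sequences. Larger $d$ allows spatial dependence.
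\end{remark}

Let $H$ be block diagonal with blocks $H_a=\E\nabla\psi_a$, and let the columns of $B$ be a basis of $\V$. Define $\Gamma=B(B^\top HB)^{-1}B^\top$, with $P\times P$ blocks $\Gamma_{ab}$. Thus $\Gamma y$ is the element $u$ of $\V$ for which $Hu-y$ is orthogonal to $\V$.

\begin{AFE}
$\Gamma$ exists and, for some $M=M_n\in[1,n]$,
\[
\max_a\sum_b\big(\|\Gamma_{ab}\|+\|\Gamma_{ba}\|\big)\le C,\qquad \max_{a,b}\|\Gamma_{ab}\|\le C/M .
\]
\end{AFE}

\begin{remark}
Theorem \ref{multi} shows that Assumption FE holds in a panel of any dimension as soon as the expected Hessian is uniformly positive definite. In that case $M$ is the smallest number of observations per fixed effect. None of the three assumptions mentions a subsample, and none requires any average to converge.
\end{remark}

Put $\Xi_a=\sum_b\Gamma_{ba}^\top(I_p,0)^\top$, which is bounded. The first $p$ coordinates of $(\Gamma y)_b$ do not depend on $b$, so they equal $n^{-1}\sum_a\Xi_a^\top y_a$. The influence function of the full-sample estimator and its variance are
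\[
\nu_a=-\Xi_a^\top\psi_a,\qquad \Sigma_n=\Var\Big(n^{-1/2}\sum_a\nu_a\Big).
\]

\begin{example}[One-way Effects]\label{ex1}
Let $y_{it}=\lambda_i+\varphi x_{it}+\varepsilon_{it}$ with independent $\mathcal N(0,1)$ errors. Let $x_{it}=\varepsilon_{i,t-1}+\zeta_t$, where $\zeta_t=-1$ for $t\le T/2$ and $\zeta_t=1$ afterwards. For least squares $H_{it}=\begin{psmallmatrix}2&\zeta_t\\ \zeta_t&1\end{psmallmatrix}$, and the assumptions hold with $d=1$ and $M=T$.

Suppose $N/T\to\gamma^2$. The within variance of $x_{it}$ tends to $2$ in the full panel and to $1$ in each half. On a span of $T'$ periods, the within covariance of $x_{it}$ and $\varepsilon_{it}$ has mean $-(T'-1)/T'^2$. On the $\sqrt{NT}$ scale the biases are therefore $-\gamma/2$ in the full panel and $-2\gamma$ in each half. The half-panel jackknife has bias $+\gamma$, which is twice as large as the bias it was meant to remove. The limiting noise does not depend on $\gamma$, so the limiting size of the associated $t$-test tends to one as $\gamma$ grows.
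\end{example}

\begin{example}[Two-way Effects]\label{ex2}
Consider probit or logit maximum likelihood with index $\varphi^\top x_{it}+\lambda_i+\gamma_t$ and predetermined regressors. Let the effects and regressors be bounded, with $\Var(x_{it})\succeq cI$, and let individuals be independent and exponentially mixing. Then $H_{it}\succeq cI$ for some $c>0$, and the assumptions hold with $d=1$ and $M=\min(N,T)$. The sequences $\lambda_i$ and $\gamma_t$ are otherwise arbitrary.
\end{example}

\subsection{Randomised Jackknife Estimator}

Partition $\I$ into nonrandom \emph{blocks} of diameter at most $L\ge1$, and write $a\sim b$ if $a$ and $b$ share a block. Dependence between blocks is measured by
\[
\beta_n=\frac1n\sum_{a\not\sim b}e^{-c\rho(a,b)},
\]
with $c$ as in Assumption WD. An \emph{$s$-split} gives the blocks independent labels, uniform on $\{1,\dots,s\}$ and independent of the data. Its \emph{classes} are the $s$ subsamples so defined. The next result replaces \eqref{JK}.

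\begin{theorem}\label{exp}
Let Assumptions EE, WD and FE hold, and let $L^d/M\le n^{-\epsilon}$ for some $\epsilon>0$. Fix $s\ge1$, let $S$ be a class of an $s$-split, and put $w_a=s\mathbf 1\{a\in S\}$. There is an event $\mathcal E$, with $\Pp(\mathcal E^c)=O(n^{-D})$ for every $D$, on which \eqref{ee} has exactly one solution with $\|\hat\theta-\theta^0\|_\infty\le n^{-\epsilon/4}$. Its common parameter satisfies
\begin{equation}\label{expansion}
\hat\varphi(S)-\varphi=\frac1n\sum_aw_a\nu_a+\sum_{l=0}^{J}\mu_ls^l+\Delta,\qquad \E\big[\|\Delta\|^2\mathbf 1_{\mathcal E}\big]=o(1/n).
\end{equation}
The integer $J$ depends only on $\epsilon$. The $\mu_l$ are nonrandom, do not depend on $s$, and satisfy
\begin{equation}\label{mu}
\|\mu_0\|\le \frac{C\beta_n}{M},\qquad \|\mu_l\|\le\frac CM\Big(\frac{L^d}{M}\Big)^{l-1}\quad(l\ge1).
\end{equation}
If $\psi_a=\nabla Q_a$ with $Q_a$ convex, then on $\mathcal E$ this solution is the unique minimiser of $\sum_{a\in S}Q_a(\theta_a)$ over $\theta^0+\V$.
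\end{theorem}
\begin{proof}
See Appendix \ref{appA}.
\end{proof}

From now on $\hat\varphi(S)$ refers to this solution. For convex losses, as in both examples, it is the usual estimator. In general it is the uniformly consistent root.

The bias in \eqref{expansion} is a polynomial in $s$ with a small constant term, so we extrapolate to $s=0$. Fix an order $\ell\ge1$ and draw independent $s$-splits for $s=1,\dots,\ell+1$. Let $\hat\varphi_{s,1},\dots,\hat\varphi_{s,s}$ be the estimates from the classes, and let $\bar\varphi_s$ be their mean. Thus $\bar\varphi_1$ is the full-sample estimate. Define
\begin{equation}\label{tilde}
\tilde\varphi=\sum_{s=1}^{\ell+1}(-1)^{s-1}\binom{\ell+1}{s}\bar\varphi_s .
\end{equation}

\begin{ARB}
$L^d/M\le n^{-\epsilon}$ for some $\epsilon>0$, $\beta_n\to0$, and
\[
\frac{\sqrt n}{M}\Big\{\beta_n+\Big(\frac{L^d}{M}\Big)^{\ell}\Big\}\to0 .
\]
\end{ARB}

\begin{remark}\label{remL}
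If the dependent directions form a lattice and the blocks are cubes of side $L$, then $\beta_n\le C/L$. In the usual regime $n=O(M^2)$, Assumption RB therefore holds with $\ell=1$ for \emph{any} $L\to\infty$ with $L^d\le M^{1-\epsilon}$. For independent data the blocks are single observations, $\beta_n=0$, and no block length has to be chosen.
\end{remark}

\subsection{Jackknife $t_q$- and $t^2_q$-Statistics}

We use two kinds of contrast. First, for each $s=2,\dots,\ell+1$, choose $s-1$ functions $\chi$ on $\{1,\dots,s\}$ that have mean zero and are orthonormal under the uniform law. Each gives a contrast $s^{-1}\sum_j\chi(j)\hat\varphi_{s,j}$. Second, draw $e\ge0$ further independent $2$-splits, and estimate on one class $S$ of each. Each gives a contrast $\hat\varphi(S)-\bar\varphi_2$. Call all these contrasts $D_1,\dots,D_q$, and put
\[
\hat\Sigma_q=\frac1q\sum_{l=1}^qD_lD_l^\top .
\]
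There are $q=\ell(\ell+1)/2+e$ contrasts and $m=q+\ell+1$ estimations, counting the full sample.

Let $t_q(h)$ be the $t$-distribution with noncentrality $h$. Let $t^2_{q,k}$ be Hotelling's distribution, that is, the law of $W_0^\top(q^{-1}\sum_{l=1}^qW_lW_l^\top)^{-1}W_0$ for independent $W_l\sim\mathcal N(0,I_k)$. Write $\Pp^*$ for probability conditional on the splits.

\begin{theorem}\label{main}
Let Assumptions EE, WD, FE and RB hold, and let $\Sigma_n\succeq cI_p$. Let $q\le n^C$ be fixed or vary with $n$.
\begin{enumerate}
\item[(i)] $\sqrt n(\tilde\varphi-\varphi)=n^{-1/2}\sum_a\nu_a+o_p(1)$.
\item[(ii)] Let $p=1$, let $\sqrt{n/\Sigma_n}\,(\varphi-\varphi_0)\to h\in\R$, and put $\J_q=(\tilde\varphi-\varphi_0)/\hat\Sigma_q^{1/2}$. Then
\[
\sup_z\big|\Pp^*(\J_q\le z)-\Pp(t_q(h)\le z)\big|\xrightarrow{p}0 .
\]
\item[(iii)] Let $g:\R^p\to\R^k$, with $k\le q$, be continuously differentiable near $\varphi$, with Jacobian $G$ of rank $k$ at $\varphi$. Put $\J_q^2=g(\tilde\varphi)^\top\{G(\tilde\varphi)\hat\Sigma_qG(\tilde\varphi)^\top\}^{-1}g(\tilde\varphi)$. If $g(\varphi)=0$, then
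\[
\sup_z\big|\Pp^*(\J^2_q\le z)-\Pp(t^2_{q,k}\le z)\big|\xrightarrow{p}0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since $m$ is at most polynomial in $n$, the events of Theorem \ref{exp} hold for all $m$ subsamples at once with probability tending to one. The weights $w_a$ average to one over the classes of a split. Hence the linear term of every $\bar\varphi_s$ is $n^{-1}\sum_a\nu_a$. The coefficients in \eqref{tilde} sum to one and annihilate $s,\dots,s^\ell$, because the $(\ell+1)$-th difference of a polynomial of degree at most $\ell$ is zero. By \eqref{mu} and Assumption RB, the remaining bias is $o(n^{-1/2})$. This proves (i).

In each contrast the bias cancels exactly. On the above event we thus have
\[
\sqrt nD_l=Z_l+\Delta_l,\qquad Z_l=n^{-1/2}\sum_a\chi^l_a\nu_a ,
\]
where $\Delta_l$ tends to zero in mean square on that event, uniformly in $l$. Here $\chi^l_a$ is $\chi$ evaluated at the label of $a$ for the first kind of contrast, and $w_a-1$ for the second. These multipliers are bounded, constant on blocks, and independent across blocks. They have mean zero and satisfy $\E\chi_a^l\chi_a^{l'}=\mathbf 1\{l=l'\}$. Define $Z_0$ in the same way with $\chi^0_a=1$.

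The matrices $\Sigma_n$ are bounded by Assumption WD. Passing to subsequences, we may suppose that $\Sigma_n\to\Sigma\succ0$ and that $q$ is constant or tends to infinity. Conditional on the splits, the $Z_l$ have mean zero and covariances
\[
V_{ll'}=\frac1n\sum_{a,b}\chi^l_a\chi^{l'}_b\,\E\nu_a\nu_b^\top .
\]
Since $\|\E\nu_a\nu_b^\top\|\le Ce^{-c\rho(a,b)}$, we have $\E V_{ll'}=\mathbf 1\{l=l'\}\Sigma_n+O(\beta_n)$. Relabelling one block changes $V_{ll'}$ by at most $C/n$ times the size of that block. By the Efron--Stein inequality, the entries of $V_{ll'}$ have variance $O(L^d/n)=o(1)$.

Now consider a joint cumulant of order $j\ge3$ of entries of $\nu_{a_1},\dots,\nu_{a_j}$. It is bounded. By Assumption WD and the moment-cumulant formula, it is $O(e^{-c\log^2n})$ if the indices split into two groups more than $\log^2n$ apart. At most $Cn(\log n)^{2d(j-1)}$ tuples do not split in this way. Hence the conditional cumulants of order $j$ of the $Z_l$ are $O(n^{1-j/2}(\log n)^{2d(j-1)})=o(1)$, uniformly in the splits. By the method of moments, any fixed number of the $Z_l$ converge conditionally, in probability, to independent $\mathcal N(0,\Sigma)$ vectors. Their moments of every order are bounded.

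For constant $q$, parts (ii) and (iii) follow from (i), the delta method and the continuous mapping theorem. If $q\to\infty$, the $Z_l$ of the second kind are exchangeable, asymptotically independent in pairs, and have bounded moments. So $q^{-1}\sum_{l\ge1}Z_lZ_l^\top\to\Sigma$ in mean square. Also $q^{-1}\sum_l\|\Delta_l\|^2\xrightarrow{p}0$, so $n\hat\Sigma_q\xrightarrow{p}\Sigma$. The two statistics then have the limits $\mathcal N(h,1)$ and $\chi^2_k$, and so do $t_q(h)$ and $t^2_{q,k}$. All the limit laws are continuous, which gives uniformity in $z$.
\end{proof}

For scalar $\varphi$, the interval $\tilde\varphi\pm t_{q,1-\alpha/2}\hat\Sigma_q^{1/2}$ therefore has limiting coverage $1-\alpha$. In Examples \ref{ex1} and \ref{ex2} with $N\asymp T$, the choice $\ell=1$, $e=0$, $L=\lceil\sqrt T\rceil$ gives \eqref{intro}.

\begin{remark}
Theorem \ref{main} goes beyond Theorems 2.3--2.5 of \citet{H26} in two further respects. It allows $m\to\infty$, in which case the interval is asymptotically as short as if the bias and variance were known. It also allows nonlinear $g$ when the bias diverges, because we apply $g$ after the correction.
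\end{remark}

\subsection{Optimality}

Under local alternatives, \eqref{JK} leads to the problem of testing $h=0$ from
\begin{equation}\label{limit}
\boldsymbol Y\sim\mathcal N(h\boldsymbol\iota_m+\boldsymbol A\boldsymbol\mu,\ \sigma^2\boldsymbol C),
\end{equation}
with $\boldsymbol\mu\in\R^R$ and $\sigma>0$ unknown. We suppose that the first column of $\boldsymbol C$ is $\boldsymbol\iota_m$. This says that the covariance of each estimator with the full-sample estimator equals the variance of the latter. It is true of our design and of all those in \citet{H26}.

\begin{theorem}\label{opt}
Let $\boldsymbol A$ have rank $R\ge1$, with $\boldsymbol\iota_m\notin\operatorname{col}(\boldsymbol A)$ and $m\ge R+2$. For every $q\ge m-R-1$, and in particular for $q=m-2$, each unbiased level-$\alpha$ test of $h=0$ against $h\ne0$ in \eqref{limit} has power at most $\Pp(|t_q(h/\sigma)|>t_{q,1-\alpha/2})$.
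\end{theorem}

\begin{proof}
Let $v$ minimise $v^\top\boldsymbol Cv$ subject to $v^\top\boldsymbol A=0$ and $v^\top\boldsymbol\iota_m=1$, and call the minimum $\tau^2$. Applying the Cauchy--Schwarz inequality with the first unit vector gives $\tau\ge1$. Let the $m-R-1$ columns of $U$ be a basis of the null space of $(\boldsymbol A,\boldsymbol\iota_m)^\top$. Choose $F$ with $F^\top\boldsymbol A=I_R$ and $F^\top\boldsymbol\iota_m=0$. Then $(v,U,F)$ is invertible, and $U^\top\boldsymbol Cv=0$ by the first-order condition for $v$.

Subtract from $F^\top\boldsymbol Y$ its regression on $(v^\top\boldsymbol Y,U^\top\boldsymbol Y)$, whose coefficients are known. This leaves three independent components that together determine $\boldsymbol Y$. They are $v^\top\boldsymbol Y/\tau\sim\mathcal N(h/\tau,\sigma^2)$, the centred vector $U^\top\boldsymbol Y$, and a vector with law $\mathcal N(\boldsymbol\mu',\sigma^2\Omega)$, where $\Omega$ is known and $\boldsymbol\mu'$ varies freely of $h$.

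Fix an alternative, and restrict $\boldsymbol\mu'$ to differ from its value there by an element of $\operatorname{col}(\Omega)$. In this submodel, $\boldsymbol Y$ can be written as a known function of independent normal variables with variance $\sigma^2$. One of them has mean $h/\tau$, $\operatorname{rank}(\Omega)$ have unrestricted means, and $q$ have mean zero. In this canonical linear model the two-sided $t$-test is uniformly most powerful unbiased \citep[Chapters 5 and 7]{LR05}. Its power increases with $|h|/(\tau\sigma)\le|h|/\sigma$.
\end{proof}

By Theorem \ref{main}(ii), our test with $\ell=1$ attains this bound with $q=m-2$, for every $m\ge3$.

\subsection{Necessity of Randomisation}

A cleverer deterministic design cannot replace the random one.

\begin{theorem}\label{nec}
Let $N=T\to\infty$ and fix $m$. Let $S_0,\dots,S_{m-1}$ be any nonrandom subsamples, each containing at least a fixed fraction $c_0>0$ of the panel, and let $\hat{\boldsymbol\varphi}$ collect the estimates. Let $v,u_1,\dots,u_q$ be fixed vectors with $v^\top\boldsymbol\iota_m=1$ and $u_l^\top\boldsymbol\iota_m=0$. For every critical value $z$ and every $\eta>0$, there is a sequence of one-way models for which
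\[
\liminf_{n\to\infty}\ \Pp\Big(|v^\top\hat{\boldsymbol\varphi}-\varphi|>z\Big\{\frac1q\sum_l(u_l^\top\hat{\boldsymbol\varphi})^2\Big\}^{1/2}\Big)\ge1-\eta .
\]
The observations are independent, and Assumptions EE, WD and FE hold with $M=T$ and $\Sigma_n=1$.
\end{theorem}
\begin{proof}
See Appendix \ref{appB}.
\end{proof}

Theorem \ref{main} applies to each of these sequences. There is no conflict with its conditional form, because the model is fixed before the splits are drawn.

\section{Further Matter}

\subsection{Multi-dimensional Fixed Effects}

We now verify Assumption FE. Let $\I=\I_1\times\dots\times\I_K$, with $|\I_j|=N_j$ and $\min_jN_j\to\infty$. For each coordinate of $\theta_a$, fix a family $\mathcal U$ of proper subsets of $\{1,\dots,K\}$. Let $\W$ be the space of arrays in which that coordinate has the form $\sum_{U\in\mathcal U}\lambda_U(a_U)$, where $a_U$ collects the indices in $U$ and the functions $\lambda_U$ are unrestricted. The first $p$ coordinates have $\mathcal U=\{\emptyset\}$. Put $M=\min_U\prod_{j\notin U}N_j$, the minimum being over all the families.

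For additive effects we take $\V=\W$. To allow for a normalisation, we take more generally $\V=\W\cap\Z^\perp$ for a nonrandom subspace $\Z\subset\W$. We require that each $z\in\Z$ have its first $p$ coordinates equal to zero and satisfy
\[
H_az_a=H_a^\top z_a=0,\qquad z_a^\top\psi_a=0,\qquad \|z\|_\infty\le Cn^{-1/2}\|z\|_2 .
\]

\begin{theorem}\label{multi}
Suppose that $\|H_a\|\le C$ and that $\langle f,Hf\rangle\ge c\|f\|_2^2$ for all $f\in\V$.
\begin{enumerate}
\item[(i)] Assumption FE holds.
\item[(ii)] Suppose that the same conditions hold on a subpanel $\I'=\I_1'\times\dots\times\I_K'$ with $|\I'|/n\to1$, and let $\nu'_a$ be its influence function. Under Assumptions EE and WD, $n^{-1/2}(\sum_{\I}\nu_a-\sum_{\I'}\nu'_a)\to0$ in mean square.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The operator $\Gamma$ exists and has norm at most $1/c$. Also $\Gamma=\Pi\Gamma\Pi$, where $\Pi$ is the orthogonal projector onto $\W$. The space $\W$ is invariant under permutations of each $\I_j$, so $\tr\Pi_{aa}=\dim(\W)/n\le C/M$ for every $a$. Hence $\|\Gamma_{ab}\|\le c^{-1}(\tr\Pi_{aa}\tr\Pi_{bb})^{1/2}\le C/M$.

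For the row sums it suffices to bound $u=\Gamma y$ in the maximum norm when $\|y\|_\infty\le1$. The column sums then follow on replacing $H$ by $H^\top$. Let $y'$ be $y$ minus its projection on $\Z$. Then $\|y'\|_\infty\le C$, and $Hu-y'$ is orthogonal to $\W$.

A \emph{slice of order $j$} is obtained by fixing $j$ of the $K$ indices. Let $b_j$ be the largest root mean square of $u$ over such slices. Then $b_0\le C$ and $b_K=\|u\|_\infty$. Take a slice $\mathcal S$ that fixes the indices in $F$, with $|F|=j\ge1$. Let $E_i$ average over the $i$-th index, and put
\[
f=\mathbf 1_{\mathcal S}\prod_{i\in F}(I-E_i)\,u .
\]
The product annihilates each term $\lambda_U$ with $F\not\subseteq U$. The other terms remain functions of $a_U$, even after multiplication by $\mathbf 1_{\mathcal S}$. So $f\in\W$.

The projection $z$ of $f$ on $\Z$ satisfies $\|z\|_2^2=\langle f,z\rangle\le C(|\mathcal S|/n)^{1/2}\|f\|_2\|z\|_2$, and $|\mathcal S|/n\to0$. Thus, for large $n$,
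\[
\tfrac c2\|f\|_2^2\le\langle f-z,H(f-z)\rangle=\langle f,Hf\rangle=\langle f,\,y'-H(u-f)\rangle .
\]
On $\mathcal S$, the array $u-f$ is a signed sum of the arrays $\prod_{i\in F'}E_i\,u$ with $\emptyset\ne F'\subseteq F$. By Jensen's inequality, each has root mean square at most $b_{j-|F'|}$ on $\mathcal S$. Since $f$ vanishes off $\mathcal S$ and $H$ is block diagonal, the Cauchy--Schwarz inequality gives $b_j\le C(1+\max_{i<j}b_i)$. By induction, $b_K\le C$.

(ii) We treat one coordinate of $\varphi$ at a time, and use primes for objects on $\I'$. Then $\Xi=\Gamma^\top e_0$ for a constant array $e_0$. The residual $r=H^\top\Xi-e_0$ is bounded and orthogonal to $\W$, and likewise on $\I'$. The array $f=\Xi|_{\I'}-\Xi'$ is bounded and lies in $\W'$. Extend it to a bounded $\tilde f\in\W$ by composing with retractions $\I_j\to\I_j'$. If $z$ is the projection of $f$ on $\Z'$, then
\[
c\|f-z\|_2^2\le\langle f,H^\top f\rangle_{\I'}=\langle f,r\rangle_{\I'}=-\langle\tilde f,r\rangle_{\I\setminus\I'}=o(n).
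\]
The claim follows from $z_a^\top\psi_a=0$ and the bound $\Var(\sum_ak_a^\top\psi_a)\le C\|k\|_2^2$, which holds for nonrandom $k$ by Assumption WD.
\end{proof}

With $\Z=\{0\}$, it is enough that $H_a\succeq cI$ for each $a$, and this is inherited by every subpanel. The theorem covers any pattern of additive effects, such as $\lambda_{ij}+\gamma_{jt}+\delta_{it}$, as well as unit-specific slopes.

\begin{example}[Interactive Effects]
Let $\theta_{it}=(\varphi,\lambda_i,\gamma_t)$ and let the loss be $Q_{it}(\varphi,\lambda_i\gamma_t)$. Suppose that, at the truth, $\E\nabla Q_{it}=0$ and $cI\preceq\E\nabla^2Q_{it}\preceq CI$. Suppose also that the effects are bounded, with mean squares bounded away from zero. Take $\Z$ to be the span of $(0,\lambda_i^0,-\gamma_t^0)$, which fixes the scale. For $f_{it}=(b,\alpha_i,\omega_t)$ in $\V$,
\[
\langle f,Hf\rangle\ge c\sum_{i,t}\big\{\|b\|^2+(\alpha_i\gamma^0_t+\lambda^0_i\omega_t)^2\big\}.
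\]
Subtracting a suitable $z\in\Z$ from $f$ changes neither side and makes $\sum_i\alpha_i\lambda_i^0=0$. The cross term then vanishes, so the right side is at least $c'\|f-z\|_2^2\ge c'\|f\|_2^2$. Hence Assumption FE holds. The loss is not convex, so here Theorem \ref{main} concerns the uniformly consistent root.
\end{example}

\subsection{Higher-order Bias Corrections}\label{HO}

Assumption RB holds in each of the following cases.
\begin{enumerate}
\item[(a)] The data are independent, the blocks are single observations, and $n=o(M^{2\ell+2})$.
\item[(b)] The data are serially dependent, the blocks are runs of length $\lceil M^{\ell/(\ell+1)}\rceil$, and $n=o(M^{2+2\ell/(\ell+1)})$.
\item[(c)] The data are serially dependent and $n(\log n)^{6\ell}=o(M^{2\ell+2})$. We keep runs of $\lceil\log^3n\rceil$ periods and discard the $\lceil\log^2n\rceil$ periods that follow each run. The runs are the blocks, and all $m$ estimations use only the retained panel.
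\end{enumerate}
In (b) we use $\beta_n\le C/L$. In (c), which is Bernstein's blocking device, $\beta_n\le Ce^{-c\log^2n}$. The discarded fraction tends to zero, so by Theorem \ref{multi}(ii) the asymptotic variance is unchanged.

Thus, whenever $n$ is bounded by a power of $M$, a fixed number of estimations gives asymptotically exact inference. In a three-way panel with comparable dimensions, $n\asymp M^3$ and the scaled bias diverges. Three estimations nevertheless suffice in cases (a) and (c). In case (b), six suffice and no data are discarded.

\begin{remark}
The range in (a) is sharp. Take $\psi_{it}=(\varphi-\lambda_i^{2\ell+2}-z_{it},\ \lambda_i-y_{it})$, with $\lambda_i^0=0$ and independent $y_{it}\sim\mathcal N(0,1)$ and $z_{it}\sim\mathcal N(\varphi,1)$. Let $n\asymp T^{2\ell+2}$. Then $\hat\varphi(S)$ is the subsample mean of $z_{it}$ plus that of $\hat\lambda_i^{2\ell+2}$, where $\hat\lambda_i$ is a mean of $(1+o_p(1))T/s$ standard normals, uniformly in $i$. The second term equals $(2\ell+1)!!\,(s/T)^{\ell+1}(1+o_p(1))$. The coefficients in \eqref{tilde} send $s^{\ell+1}$ to $(-1)^\ell(\ell+1)!$. So $\tilde\varphi$ has a bias of exact order $n^{-1/2}$.
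\end{remark}

\section{Numerical Examples}

The mean of the limiting length of the 95\% interval, relative to the interval with known bias and variance, is
\[
\frac{t_{q,0.975}}{1.96}\,\E\sqrt{\chi^2_q/q}.
\]
Table \ref{tab} evaluates this for four designs in \citet{H26}, assuming that \eqref{JK} holds for them, and for our design with $\ell=1$ and the same number of estimations. The entries are computed from the limit laws and are not simulation results.

\begin{table}[h]
\centering
\caption{Degrees of Freedom and Relative Length}\label{tab}
\begin{tabular}{lccccc}
\toprule
&&\multicolumn{2}{c}{Deterministic}&\multicolumn{2}{c}{Randomised}\\
Design in \citet{H26}&$m$&$q$&Length&$q$&Length\\
\midrule
One-way, halves&3&1&5.17&1&5.17\\
Two-way, halves&5&2&1.95&3&1.50\\
Three-way, halves&7&3&1.50&5&1.25\\
Halves and fifths, JK(c)&8&5&1.25&6&1.20\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}

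Random assignment of blocks makes the bias of a fixed effects estimator a polynomial in the inverse sampling fraction, whatever the heterogeneity in the data. This gives asymptotically exact jackknife inference from a fixed number of estimations. The first-order version has optimal power for that number, and no deterministic design is valid over the same class.

Several questions remain. Our proofs use smoothness, moments of all orders and exponentially decaying dependence, and they do not cover quantile regression or average partial effects. For nonconvex losses we do not prove that the global minimiser is the consistent root. We have also not studied the choice of block length in finite samples.

\appendix

\section{Proof of Theorem \ref{exp}}\label{appA}

Put $\rho_0=\log^2n$, $\rho_1=L+\rho_0$ and $\delta^2=\rho_1^d/M$. For large $n$ we have $n^{-1/2}\le\delta\le n^{-\epsilon/3}$. A quantity is \emph{negligible} if it is $O(n^{-D})$ for every $D$. We write $X\prec y$ if $\Pp(|X|>n^\eta y)$ is negligible for every $\eta>0$. Define the symmetric kernel
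\[
\kappa(a,b)=\|\Gamma_{ab}\|+\|\Gamma_{ba}\|+\|(\Gamma\Gamma^\top)_{ab}\|+\|(\Gamma^\top\Gamma)_{ab}\|.
\]
By Assumption FE, $\sum_b\kappa(a,b)\le C$ and $\kappa\le C/M$. By Schur's test, $\Gamma$ has bounded operator norm.

A \emph{placement} of a tree assigns an index $a_v\in\I$ to each vertex $v$. Its \emph{weight} $W$ is the product of $\kappa(a_v,a_{v'})$ over the edges.

\begin{lemma}\label{count}
Divide the $j$ vertices of a tree into $j-l$ groups, and fix the index of one vertex. For $r\ge1$, the placements in which every group has diameter at most $r$ have total weight at most $C_j(r^d/M)^l$.
\end{lemma}
\begin{proof}
Order the vertices, starting with the fixed one, so that each later vertex is adjacent to exactly one earlier vertex. Sum out the indices from last to first. A vertex that is first in its group contributes at most $C$. Each of the other $l$ vertices is confined to a ball of radius $r$ about an earlier index, and contributes at most $Cr^d/M$.
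\end{proof}

\subsection*{Step 1: the tree expansion}

For $u\in\V$, let $F(u)$ be $\Gamma$ applied to the array $(w_a\psi_a(\theta^0_a+u_a))_a$. Then \eqref{ee} is equivalent to $F(\hat\theta-\theta^0)=0$. Put
\[
X^{(0)}_a=w_a\psi_a,\qquad X^{(1)}_a=w_a\nabla\psi_a-H_a,\qquad X^{(j)}_a=w_a\nabla^j\psi_a/j!\quad(j\ge2).
\]
The first two have mean zero. Since $\Gamma Hu=u$, Taylor's theorem and Assumption EE give, uniformly over $\|u\|_\infty\le c$,
\begin{equation}\label{taylor}
\Big\|F(u)-u-\Gamma\sum_{j=0}^JX^{(j)}[u,\dots,u]\Big\|_\infty\prec\|u\|_\infty^{J+1},
\end{equation}
where the multilinear maps act separately at each $a$. For an ordered rooted tree $\tau$ whose root has subtrees $\tau_1,\dots,\tau_j$, with $j\ge0$, define recursively
\[
u_\tau=-\Gamma X^{(j)}[u_{\tau_1},\dots,u_{\tau_j}]\in\V .
\]
Each coordinate of $u_{\tau,a}$ is a sum, over the placements of $\tau$, of boundedly many terms. Each term is a nonrandom coefficient, bounded by $C\kappa(a,a_{\rm root})W$ and independent of $s$, times a product of random factors. There is one factor for each vertex $v$, namely an entry of $X_{a_v}^{(j)}$, where $j$ is the number of children of $v$.

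Call a vertex \emph{centred} if it has at most one child, so that its factor has mean zero. The number $c(\tau)$ of centred vertices exceeds $|\tau|/2$, because $\tau$ has only $|\tau|-1$ edges.

Two sets of indices more than $\rho_1$ apart share no block, so their weights $w_a$ are independent. By Assumption WD, the corresponding products of factors have negligible covariance. In particular, a product has negligible mean if some centred vertex is more than $\rho_1$ from all the other vertices. There are only polynomially many placements, so such placements can be ignored.

The $2r$-th moment of a coordinate of $u_{\tau,a}$ is a sum over placements of $2r$ copies of $\tau$, joined at an extra vertex with index $a$. Group the vertices of the copies into the connected components of the relation $\rho\le\rho_1$. These groups have diameter $O(\rho_1)$. We may assume that no centred vertex is alone in its group, so there are at least $rc(\tau)$ fewer groups than vertices. Lemma \ref{count} bounds the moment by $C\delta^{2rc(\tau)}$. By Markov's inequality and a union bound,
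\begin{equation}\label{treesize}
\|u_\tau\|_\infty\prec\delta^{c(\tau)} .
\end{equation}

Fix $J\ge18/\epsilon$ and put $\bar u=\sum_{|\tau|\le J}u_\tau$, so that $\|\bar u\|_\infty\prec\delta$. By multilinearity, $-\Gamma\sum_{j\le J}X^{(j)}[\bar u,\dots,\bar u]$ is the sum of $u_\tau$ over a finite set of trees. This set contains every tree with at most $J$ vertices. By \eqref{taylor} and \eqref{treesize},
\begin{equation}\label{resid}
\|F(\bar u)\|_\infty\prec\delta^{J/2}\le n^{-3}.
\end{equation}

\subsection*{Step 2: existence and uniqueness}

View $X=X^{(1)}$ as a block diagonal matrix. The operator norm satisfies
\[
\|\Gamma X\Gamma\|^{2r}\le\tr\big\{(X\,\Gamma\Gamma^\top X^\top\,\Gamma^\top\Gamma)^r\big\}.
\]
The trace is a sum over placements of a cycle with $2r$ centred vertices. Bound the kernel on one edge by a constant, which leaves a path, and group the vertices as in Step 1. Lemma \ref{count}, summed over the index of the first vertex, bounds the expected trace by $Cn\delta^{2r}$. As $r$ is arbitrary, $\|\Gamma X\Gamma\|\prec\delta$.

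Let $\mathcal B=\{u\in\V:\|u\|_\infty\le n^{-\epsilon/4}\}$. For $u\in\mathcal B$ and $f\in\V$, we have $f=\Gamma Hf$, and so
\[
\nabla F(u)f-f=\Gamma X\Gamma Hf+\Gamma\big(w_a\{\nabla\psi_a(\theta^0_a+u_a)-\nabla\psi_a\}f_a\big)_a .
\]
Hence $\sup_{u\in\mathcal B}\|\nabla F(u)-I\|\prec\delta+n^{-\epsilon/4}$, as an operator on $\V$. Let $\mathcal E$ be the event that this supremum is at most $1/2$, that $\|\bar u\|_\infty\le n^{-\epsilon/4}/2$, and that $\|F(\bar u)\|_2\le1/n$. By \eqref{resid}, its complement has negligible probability.

On $\mathcal E$, the map $u\mapsto u-F(u)$ has Lipschitz constant $1/2$ for $\|\cdot\|_2$ on the convex set $\mathcal B$. It sends the ball $\{u\in\V:\|u-\bar u\|_2\le2/n\}\subset\mathcal B$ into itself. So $F$ has exactly one zero $\hat u$ in $\mathcal B$, and $\|\hat u-\bar u\|_\infty\le2/n$. In the convex case, $\hat u$ is a minimiser and an isolated stationary point. The set of minimisers is convex, so it is a singleton.

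Let $\xi_\tau$ denote the first $p$ coordinates of $u_\tau$. On $\mathcal E$ we have shown that
\[
\hat\varphi(S)-\varphi=\sum_{|\tau|\le J}\xi_\tau+O(1/n).
\]
The tree with one vertex contributes $n^{-1}\sum_aw_a\nu_a$. For the other trees, $\xi_\tau$ is a sum over placements as in Step 1, with coefficients bounded by $CW/n$ because $\Xi_a$ is bounded. It remains to find the mean and the variance of one coordinate of $\xi_\tau$ when $|\tau|\ge2$.

\subsection*{Step 3: the mean}

Expand each factor $X^{(1)}=w\nabla\psi-H$ into its two terms, and absorb the entries of $H$ into the coefficient. In each resulting term, a set of \emph{active} vertices, which includes all the leaves, carries factors $w_{a_v}Y_v$ with $Y_v$ as in Assumption WD. We have $\E w_a^j=s^{j-1}$ for $j\ge1$. Therefore
\[
\E\prod_{v\text{ active}}w_{a_v}Y_v=s^l\;\E\prod_{v\text{ active}}Y_v ,
\]
where $l$ is the number of active vertices minus the number of blocks that they occupy. Thus $\E\xi_\tau$ is a polynomial in $s$ of degree less than $J$.

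Fix a leaf $v$. Since $\E Y_v=0$, Assumption WD gives
\[
\Big|\E\prod Y\Big|\le C\sum_{v'\ne v\text{ active}}e^{-c\rho(a_v,a_{v'})}.
\]
Consider the term for one $v'$. Sum out $a_v$ first, bounding the kernel on the only edge at $v$ by $C/M$.

If $l\ge1$, this yields a factor $C/M$, because $\sum_be^{-c\rho(a,b)}\le C$. The remaining active vertices outnumber their blocks by at least $l-1$. Grouping them by block, Lemma \ref{count} bounds the coefficient of $s^l$ by $CM^{-1}(L^d/M)^{l-1}$.

If $l=0$, then $a_v\not\sim a_{v'}$, and the sum over $a_v$ yields $CM^{-1}\sum_{b\not\sim a_{v'}}e^{-c\rho(a_{v'},b)}$. Apply Lemma \ref{count} with $a_{v'}$ fixed, and then average over $a_{v'}$. This bounds the constant term by $C\beta_n/M$. Summing over the trees defines the $\mu_l$ and proves \eqref{mu}.

\subsection*{Step 4: the variance}

The variance is a sum of covariances over placements of two copies of $\tau$, with coefficients bounded by $Cn^{-2}$ times the product of the two weights. In the first copy, fix a leaf $v$ and another centred vertex $v'$, which exists since $c(\tau)\ge2$. The covariance is bounded, and it is negligible unless all of the following hold:
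\begin{enumerate}
\item[(a)] some vertex $v_0\ne v$ is within $\rho_0$ of $v$;
\item[(b)] some vertex other than $v'$ is within $\rho_1$ of $v'$;
\item[(c)] the two copies are within $\rho_1$ of each other.
\end{enumerate}
Conditions (b) and (c) come from Step 1. For (a), condition on the split and use $\E\psi_{a_v}=0$ with Assumption WD.

Suppose that $v_0$ is in the first copy. By (a) and (c), some vertex $v_1\ne v$ of the first copy is within $2\rho_1$ of a vertex $v_2$ of the second. Summing out $a_v$ gives $C\rho_0^d/M$. Summing out all the remaining indices except those of $v_1$ and $v_2$ gives $C$. There are at most $Cn\rho_1^d$ choices for that pair. The contribution is at most $C\rho_0^d\delta^2/n$.

Suppose instead that $v_0$ is in the second copy. Join the copies into one tree by an edge from $v$ to $v_0$. Order the vertices as in Lemma \ref{count}, starting with $v$ and $v_0$. These two have at most $Cn\rho_0^d$ joint positions. The later vertex of the pair in (b) is neither $v$ nor $v_0$, because $v'$ comes after both. It therefore contributes $C\rho_1^d/M$, and every other vertex contributes at most $C$. The contribution is again at most $C\rho_0^d\delta^2/n$.

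Hence each coordinate of $\xi_\tau$ has variance $O(\rho_0^d\delta^2/n)=o(1/n)$. Together with Steps 2 and 3, this proves \eqref{expansion}. \qed

\section{Proof of Theorem \ref{nec}}\label{appB}

We construct a model in which all $m$ estimators have nearly the same bias. Let $\omega_{it}\in[1,2]$ and $k_{it}$ be known bounded constants, let $h>0$, and take
\[
\psi_{it}(\varphi,\lambda_i)=\big(\varphi-hk_{it}\lambda_i^2-z_{it},\ \ \omega_{it}(\lambda_i-y_{it})\big),\qquad\lambda_i^0=0,
\]
with independent $z_{it}\sim\mathcal N(\varphi,1)$ and $y_{it}\sim\mathcal N(0,1/\omega_{it})$. Then $H_{it}=\operatorname{diag}(1,\omega_{it})$, so Theorem \ref{multi} applies, and $\Sigma_n=1$.

Write $k_i(S)$ and $\omega_i(S)$ for the sums of $k_{it}$ and $\omega_{it}$ over the periods with $(i,t)\in S$, and set $0/0=0$. On $S$, the estimates $\hat\lambda_i$ are independent $\mathcal N(0,1/\omega_i(S))$ variables, and $\hat\varphi(S)$ is the mean of $z_{it}$ plus $h|S|^{-1}\sum_ik_i(S)\hat\lambda_i^2$. Individuals absent from $S$ drop out. The second term has variance $O(N/n^2)$, and $\sqrt n=T$. Hence
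\begin{equation}\label{same}
\sqrt n(\hat\varphi(S_j)-\varphi)=Z_j+hb_j+o_p(1),\qquad b_j=\frac{T}{|S_j|}\sum_i\frac{k_i(S_j)}{\omega_i(S_j)},
\end{equation}
where $Z_j$ is centred normal with variance at most $1/c_0$. We claim that $\omega$ and $k$ can be chosen so that $|b_j-1|\le1/h$ for all $j$ and all large $n$.

Each observation has a pattern $\pi\in\{0,1\}^m$ recording the subsamples to which it belongs. Let $P_i$ be the distribution of patterns over the $T$ periods of individual $i$. Fix any distribution $P$ on the patterns, with support $\mathcal P$. The functions
\[
\omega\mapsto\Big(\sum_{\pi\in U}P_\pi\omega_\pi\Big)^{-1},\qquad\emptyset\ne U\subseteq\mathcal P,
\]
are rational functions whose poles lie on distinct hyperplanes. They are therefore linearly independent on $(1,2)^{\mathcal P}$, and their vectors of values span the whole space. So there are points $\omega^1,\dots,\omega^Q$ in this cube and numbers $\gamma_1,\dots,\gamma_Q$ such that
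\[
\frac1Q\sum_{r=1}^Q\frac{\gamma_r}{\sum_{\pi\in U}P_\pi\omega^r_\pi}=1\qquad\text{for all }\emptyset\ne U\subseteq\mathcal P .
\]
Put $k^r_\pi=\gamma_r$ on $\mathcal P$, and put $k^r_\pi=0$ and $\omega^r_\pi=1$ off $\mathcal P$. For any set $U$ of patterns and any distribution $P'$, define
\[
f^r_U(P')=\frac{\sum_{\pi\in U}P'_\pi k^r_\pi}{\sum_{\pi\in U}P'_\pi\omega^r_\pi}.
\]
Then $Q^{-1}\sum_rf^r_U(P)=P(U)$. Each $f^r_U$ is continuous at $P$, being identically zero if $U$ misses $\mathcal P$. Choose a neighbourhood of $P$ on which every $f^r_U(P')$ and every $P'(U)$ is within $c_0/(4h)$ of its value at $P$.

By compactness, finitely many of these neighbourhoods cover the simplex. Allocate each individual to a neighbourhood containing $P_i$. Within each neighbourhood, give the individuals the types $r=1,\dots,Q$ in rotation. For an individual of type $r$, set $(\omega_{it},k_{it})=(\omega^r_\pi,k^r_\pi)$, where $\pi$ is the pattern of $(i,t)$. Only finitely many values are used, so these arrays are bounded.

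Let $U_j$ be the set of patterns belonging to $S_j$, so that $\sum_iP_i(U_j)=|S_j|/T$. Summing over complete rotations gives
\[
\Big|\sum_i\frac{k_i(S_j)}{\omega_i(S_j)}-\frac{|S_j|}{T}\Big|\le\frac{c_0N}{2h}+O(1).
\]
Since $|S_j|\ge c_0NT$, the claim follows.

By \eqref{same}, $\sqrt n(v^\top\hat{\boldsymbol\varphi}-\varphi)-h$ and all the $\sqrt n\,u_l^\top\hat{\boldsymbol\varphi}$ are asymptotically bounded in probability, with bounds that do not depend on $h$. Taking $h$ large enough completes the proof. \qed

\end{document}
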